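\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{Defi}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\Oc{\mathcal{O}}
\def\Lc{\mathcal{L}}
\def\Xb{\mathbf{X}}
\def\bs{\mathbf{s}}
\def\bv{\mathbf{v}}
\def\on{\operatorname}
\def\Hom{\on{Hom}}
\def\Pic{\on{Pic}}
\def\hgt{\on{ht}}
\def\la{\langle}
\def\ra{\rangle}
\def\pf{\noindent{\sl Proof:}\ }
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{The monodromy conjecture for Schubert divisors\\ and for theta divisors of $k$-gonal curves}
\author{Claude}
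\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove Igusa's monodromy conjecture and Denef's holomorphy conjecture for the theta divisor of a
general $k$-sheeted cover of the line, for every genus and every $k$, and we find all the monodromy
eigenvalues of this divisor. This is deduced from the same statements for arbitrary effective
combinations of Schubert divisors in the flag variety of a symmetrizable Kac--Moody group. For Schubert
divisors we also prove the strong monodromy conjecture in several variables.
\end{abstract}

\tableofcontents

\addtocounter{section}{-1}

\section{Introduction}

\noindent{\bf A. Background and motivation.}
Let $f\in\QQ[z_1,\dots,z_l]$, let $K$ be a $p$-adic field, $\phi$ a locally constant function with compact
support on $K^l$, and $\chi$ a character of $K^*$ trivial on a fixed uniformizer. The integral
\be\label{eq:igusa}
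Z(s)=\int_{K^l}\phi(z)\,\chi(f(z))\,|f(z)|^s\,dz
\ee
continues meromorphically to all $s\in\CC$. Two conjectures relate it, for almost all $p$, to the
topology of the complex hypersurface $f=0$, see \cite{denef}.
\begin{itemize}
\item {\em Monodromy conjecture} (Igusa). If $s_0$ is a pole of $Z$, then $\exp(2\pi i\on{Re}s_0)$ is an
eigenvalue of the monodromy on the cohomology of the Milnor fiber at some point of the hypersurface.
\item {\em Holomorphy conjecture} (Denef). If $Z$ has a pole, then the order of $\chi$ divides the order of
one of these eigenvalues.
\end{itemize}
The {\em strong} monodromy conjecture asks that $\on{Re}s_0$ be a root of the Bernstein--Sato polynomial
of $f$. Its version for several polynomials uses the Bernstein--Sato ideal, cf.\ \cite{budur-BS}.
The monodromy conjecture is known, among other cases, for plane curves \cite{loeser}, for hyperplane
arrangements \cite{BMT}, for many invariants of prehomogeneous spaces \cite{KSZ} and for maximal
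minors \cite{LRWW}.

\vskip .2cm

A classical source of singular hypersurfaces is the theta divisor $\Theta\subset\Pic^{g-1}(C)$ of a curve $C$
of genus $g$. If $C$ is general, then $\Theta$ is locally given by a generic determinant and the conjecture
holds, see Budur \cite{budur-theta}. In this case the only eigenvalue is $1$. For hyperelliptic $C$ a log
resolution of $\Theta$ was found by Schnell and Yang \cite{SY}. Between these two extremes lie the general
curves of gonality $k$, with $3\le k\le (g+1)/2$. Their Brill--Noether theory is now understood
\cite{larson}, but, to our knowledge, neither the conjectures nor the eigenvalues were known for them. We
settle this case as a part of a statement about flag varieties.

\vskip .2cm

\noindent{\bf B. Summary of results.}
Let $w$ be an element of the Weyl group of a symmetrizable Kac--Moody algebra and
$\Lambda=\sum a_i\omega_i$ a dominant weight. The Schubert cell of $w$ is an affine space. The opposite
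Schubert divisors are given on it by polynomials $f_{w,i}$, the generalized minors. Put
$f_w^\Lambda=\prod f_{w,i}^{a_i}$. For a positive real root $\beta$ let $\sigma_\beta$ be the reflection in $\beta$.

\begin{enumerate}
\item[(1)] For every $K,\phi,\chi$, the real parts of the poles of the zeta function of $f_w^\Lambda$ are among
the numbers $-\hgt(\beta^\vee)/\la\Lambda,\beta^\vee\ra$ with $\sigma_\beta\le w$. The monodromy and holomorphy
conjectures hold for $f_w^\Lambda$.

\item[(2)] The strong monodromy conjecture holds for the tuple $(f_{w,i})$. It holds for $f^\Lambda_w$ when
$\Lambda$ avoids finitely many hyperplanes.

\item[(3)] Let $C\to\PP^1$ be a general cover of degree $k\ge2$ and genus $g\ge1$. The monodromy and holomorphy
conjectures hold for $\Theta$. The monodromy eigenvalues along $\Theta$ are exactly the roots of unity of order at most
\[
1+\Bigl\lfloor \frac{g-1}{2k-2}\Bigr\rfloor .
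\]
\end{enumerate}
See Theorems \ref{thm:main}, \ref{thm:strong}, \ref{thm:theta} and Corollary \ref{cor:general} for the precise statements.

\vskip .2cm

\noindent{\bf C. The method and related work.}
We construct no resolution of singularities. Instead we use that, near any point other than the origin,
the cell of $w$ with its divisors looks like a smaller cell. A new pole can therefore appear only at the
origin, where a large torus acts. If each minor has its own exponent, the torus allows a new polar
hyperplane only when $w$ is a reflection. On the topological side, Deodhar's decomposition expresses
the weight polynomial of the relevant cohomology as a sum in which no cancellation is possible. So a
single stratum suffices to exhibit an eigenvalue, and each reflection provides one.

The use of homogeneity to locate poles is familiar for prehomogeneous spaces \cite{KSZ}. For
finite-dimensional groups, Theorem \ref{thm:poles} is closely related to the conjecture of Bump and
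Nakasuji on the denominators of Casselman's basis \cite{BN}, proved in \cite{AMSS}, and the linear
forms in it occur in Kashiwara's $b$-function \cite{kashiwara-b}. The decomposition of \S\ref{sec:mon}A is
due to Deodhar \cite{deodhar}, with coordinates as in Marsh--Rietsch \cite{MR}. The change of variables in
\S\ref{sec:BS} is a form of the determinantal identity of Fomin and Zelevinsky \cite{FZ}. For the detection
of Bernstein--Sato roots by cohomology classes, compare Walther \cite{walther}.

\vskip .2cm

\noindent{\bf D. What remains open.}
Our result on $\Theta$ needs the versality condition of Definition \ref{def:versal}, so it does not cover
all curves. We do not prove the strong conjecture for $\Theta$, which corresponds to a fundamental weight.
We treat the $p$-adic and topological zeta functions, but not the motivic one.


\section{Generalized minors on Schubert cells}

We refer to \cite{kumar} for background. Fix a symmetrizable Kac--Moody algebra over $\QQ$ with simple
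roots $\alpha_i$ and fundamental weights $\omega_i$, $i\in I$. Let $Q$ be the root lattice, $W$ the Weyl group
with simple reflections $\sigma_i$ and Bruhat order $\le$, and $\rho=\sum\omega_i$. All roots below are real. We
write $\hgt(\beta^\vee)=\la\rho,\beta^\vee\ra$.

Over a field $K\supset\QQ$, the Kac--Moody group $G$ is generated by the torus $T$ and by one copy of $SL_2(K)$
for each $i$. In the $i$th copy we put
\[
x_i(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad
y_i(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix},\quad
B_i(a)=\begin{pmatrix}a&-1\\1&0\end{pmatrix},\quad \dot\sigma_i=B_i(0).
\]
These matrices satisfy
\be\label{eq:sl2}
\begin{gathered}
x_i(c)B_i(a)=B_i(a+c),\qquad B_i(a)y_i(c)=B_i(a-c),\\
B_i(a)=y_i(1/a)\,\alpha_i^\vee(a)\,x_i(-1/a)\quad (a\ne0).
\end{gathered}
\ee
The subgroups $U^\pm\subset G$ decompose as $U^+=x_i(K)\ltimes U_i^+$ and $U^-=y_i(K)\ltimes U^-_i$, where
$U_i^\pm$ are normalized by $T$ and by the $i$th copy of $SL_2$.

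Let $e_i$ be a highest vector in the irreducible module of highest weight $\omega_i$. For $g\in G$ let $\Delta_i(g)$
be the coefficient of $e_i$ in $ge_i$. The function $\Delta_i$ is invariant under $U^-$ on the left and under $U^+$
on the right, and equals $\omega_i$ on $T$.

\begin{Defi}
Let $w=\sigma_{i_1}\cdots\sigma_{i_l}$ be a reduced word. The cell of $w$ is the affine space $\AA_w$ with
coordinates $z_1,\dots,z_l$. We put
\[
g_w(z)=B_{i_1}(z_1)\cdots B_{i_l}(z_l),\qquad f_{w,i}(z)=\Delta_i(g_w(z))\in\QQ[z].
\]
For $\Lambda=\sum a_i\omega_i$ with $a_i\in\ZZ_{\ge0}$ we put $f_w^\Lambda=\prod_i f_{w,i}^{a_i}$.
\end{Defi}

For instance, for $w=\sigma_1\sigma_2\sigma_1$ in type $A_2$ the minors are $z_1z_3-z_2$ and $z_2$.

The roots $\beta_j=\sigma_{i_1}\cdots\sigma_{i_{j-1}}(\alpha_{i_j})$ are positive and distinct, and their sum is
$\rho-w\rho$. We grade $\QQ[z]$ by $Q$, putting $\deg z_j=\beta_j$.

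\begin{prop}\label{prop:homog}
\begin{enumerate}
\item[(a)] The polynomial $f_{w,i}$ is homogeneous of degree $d_i=\omega_i-w\omega_i$. The form
$dz=dz_1\wedge\dots\wedge dz_l$ has degree $\sum_i d_i$.
\item[(b)] If the $d_i$ span a line, then $w=\sigma_\beta$ for a positive root $\beta$, and
$d_i=\la\omega_i,\beta^\vee\ra\beta$.
\end{enumerate}
\end{prop}

\pf (a) For $t\in T$ we have $t\,g_w(z)=g_w(tz)\,w^{-1}(t)$, where $(tz)_j=\beta_j(t)z_j$. It remains to apply $\Delta_i$.

(b) The dual of the Cartan subalgebra is spanned by the $\omega_i$ and by the annihilator of the coroots, on
which $W$ acts trivially. So $1-w$ has rank one on this space. As $w$ preserves a nondegenerate
symmetric form on it, $w$ is an orthogonal reflection, and $w^2=1$. By a theorem of Tits, an element of finite
order in a Coxeter group is conjugate into a finite standard parabolic subgroup. In a finite Weyl group every
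orthogonal reflection is the reflection in a root. \qed

\vskip .2cm

Taking heights of degrees, we get a $\CC^*$-action which contracts $\AA_w(\CC)$ to the origin and for which
all the minors are weighted homogeneous.


\section{Strata and charts}

\begin{Defi}
Consider triples $(Y,y,(h_i))$ formed by a smooth $K$-variety, a $K$-point and a tuple of functions regular at
this point. Two such triples are {\em smoothly equivalent} if there is a pointed $K$-variety with smooth pointed
morphisms to both, on which the pullbacks of corresponding functions differ by units.
\end{Defi}

In analytic coordinates a smooth morphism is a projection. This has two standard consequences.
\begin{itemize}
\item Over $\CC$, smooth equivalence preserves the monodromy eigenvalues at the point, the set of eigenvalues
occurring arbitrarily close to it, the local Bernstein--Sato ideal and the local topological zeta function.
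\item Over a $p$-adic field, fix characters $\chi_i$. An integral of $\phi\prod\chi_i(h_i)|h_i|^{s_i}$, with $\phi$
supported close enough to $y$, equals an integral of the same kind for the other triple, times a Laurent
monomial in the $q^{-s_i}$. Here $q$ is the order of the residue field. Indeed, $|u|$ and $\chi_i(u)$ are locally
constant for a unit $u$, and we can integrate along the fibers of the projections.
\end{itemize}

We use the flag scheme $\Xb$ of Kashiwara \cite{kashiwara-flag}, see also \cite{KS}. It is defined over $\QQ$ and has
a base point $o$. The copies of $SL_2$ act on it, and so does the pro-algebraic completion $\widehat B^-$ of $TU^-$.
We need the following properties.
\begin{enumerate}
\item[(X1)] $\Xb$ is the disjoint union of the orbits $\Xb^x=\widehat B^-g_x(0)o$, $x\in W$. The closure of $\Xb^x$
is the union of the $\Xb^{x'}$ with $x'\ge x$.
\item[(X2)] For each $x$ there is a subgroup $N_x\subset\widehat B^-$, isomorphic as a scheme to an affine space of
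possibly infinite dimension, such that $(u,z)\mapsto u\,g_x(z)o$ is an open embedding $N_x\times\AA_x\to\Xb$.
It maps $N_x\times\{0\}$ onto $\Xb^x$.
\item[(X3)] $\Delta_i$ defines a $\widehat B^-$-semi-invariant section of a line bundle on $\Xb$. In the chart (X2) this
section is $f_{x,i}(z)$ times a trivializing section.
\end{enumerate}
We say that $y\in\AA_w(K)$ has {\em type} $x$ if $g_w(y)o\in\Xb^x$.

\begin{prop}\label{prop:chart}
\begin{enumerate}
\item[(a)] The origin has type $w$, and every other point has type $x<w$. Over $\CC$, every type $x\le w$ occurs
arbitrarily close to the origin.
\item[(b)] If $y\in\AA_w(K)$ has type $x$, then $(\AA_w,y,(f_{w,i}))$ is smoothly equivalent over $K$ to
$(\AA_x,0,(f_{x,i}))$, for any reduced word of $x$.
\end{enumerate}
\end{prop}

\pf (a) The type is constant on $T$-orbits, and the closure of every $T$-orbit contains $0$. So $x\le w$ by (X1), and
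$x=w$ only at the origin by (X2). If $x\le w$, then the open set $N_w\times\AA_w$ meets $\Xb^x$. As $\Xb^x$ is
$N_w$-stable, $\AA_w$ has a point of type $x$. The contracting action moves it as close to $0$ as we wish.

(b) The point $g_w(y)o$ lies in the charts of both $w$ and $x$. On their intersection consider the projection $\psi$
to $\AA_x$. It sends our point to $0$ and has surjective differential. By (X3), $f_{x,i}\circ\psi$ and $f_{w,i}$ differ
by units. Near the point $(1,y)\in N_w\times\AA_w$, the map $\psi$ and these units involve only finitely many
coordinates on $N_w$. So they are defined on an open subset of some $\AA^N\times\AA_w$, which gives the
equivalence. \qed

\vskip .2cm

In particular the $f_{w,i}$ are nonzero, and the choice of reduced word does not matter. Let $W_\Lambda\subset W$ be
the stabilizer of $\Lambda$. It is generated by the $\sigma_i$ with $a_i=0$.

\begin{lem}\label{lem:coset}
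Up to smooth equivalence, $(\AA_x,0,f_x^\Lambda)$ depends only on the coset $xW_\Lambda$.
\end{lem}

\pf Let $a_i=0$ and $x\sigma_i>x$. Since $B_i(z')$ fixes $e_j$ for $j\ne i$, we have
$f^\Lambda_{x\sigma_i}(z,z')=f_x^\Lambda(z)$. \qed


\section{Poles of the zeta function}

Let $K$ be a finite extension of $\QQ_p$, with uniformizer $\varpi$ and residue field of order $q$. Fix characters
$\chi_i$ of $K^*$ with $\chi_i(\varpi)=1$. For a locally constant function $\phi$ with compact support on $\AA_w(K)$,
and for $\bs=(s_i)$ with $\on{Re}s_i\ge0$, put
\[
Z_w(\phi)=\int\phi(z)\prod_{i\in I}\chi_i(f_{w,i}(z))\,|f_{w,i}(z)|^{s_i}\,dz .
\]
For a root $\beta$ put
\[
\ell_\beta(\bs)=\sum_i\la\omega_i,\beta^\vee\ra(s_i+1),\qquad \chi_\beta=\prod_i\chi_i^{\la\omega_i,\beta^\vee\ra}.
\]
Let $A$ be the ring of Laurent polynomials over $\CC$ in the $q^{-s_i}$.

\begin{thm}\label{thm:poles}
Let $D_w\in A$ be the product of the $1-q^{-\ell_\beta(\bs)}$ over all positive roots $\beta$ such that
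$\sigma_\beta\le w$ and $\chi_\beta=1$. Then $D_wZ_w(\phi)\in A$ for every $\phi$.
\end{thm}

\pf We use induction on the length of $w$, the case $w=1$ being trivial. Let $D$ be the part of the product $D_w$
in which $\sigma_\beta<w$. It is divisible by $D_x$ for each $x<w$.

Suppose first that $\phi$ vanishes near the origin. Cut its support into small compact open sets. By Proposition
\ref{prop:chart}, $Z_w(\phi)$ is an $A$-linear combination of integrals $Z_x(\phi')$ with $x<w$. Therefore
$DZ_w(\phi)\in A$.

Now let $\phi$ be arbitrary. The group $\Hom(Q,K^*)$ acts on $\AA_w(K)$. By Proposition \ref{prop:homog}(a), for
an element $t$ of this group,
\[
Z_w(\phi\circ t^{-1})=c_t\,Z_w(\phi),\qquad c_t=\prod_i\chi_i(t(d_i))\,|t(d_i)|^{s_i+1}\in A .
\]
The function $\phi-\phi\circ t^{-1}$ vanishes near the origin. Hence
\be\label{eq:key}
(1-c_t)\,DZ_w(\phi)\in A\quad\text{for all }t.
\ee

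Suppose that the $d_i$ span a space of dimension at least $2$. Choose $\nu_1,\nu_2\in\Hom(Q,\ZZ)$ so that the
vectors $(\nu_1(d_i))_i$ and $(\nu_2(d_i))_i$ are linearly independent, and take $t_m=\varpi^{\nu_m}$. The
common zero set of $1-c_{t_1}$ and $1-c_{t_2}$ in $\on{Spec}A$ has codimension $2$. So these elements are
coprime in the factorial ring $A$, and \eqref{eq:key} gives $DZ_w(\phi)\in A$.

Otherwise $w=\sigma_\beta$ by Proposition \ref{prop:homog}(b), and
$c_t=\chi_\beta(t(\beta))\,|t(\beta)|^{\ell_\beta(\bs)}$. A real root is a primitive vector of $Q$, so $t(\beta)$ can be
any element of $K^*$. If $\chi_\beta\ne1$, take for it a unit on which $\chi_\beta$ is nontrivial. Then $1-c_t$ is a
nonzero constant. If $\chi_\beta=1$, take $t(\beta)=\varpi$. Then $(1-c_t)D=D_w$. In both cases \eqref{eq:key}
finishes the proof. \qed


\section{Eigenvalues of monodromy}\label{sec:mon}

\paragraph{A. Deodhar's decomposition.}
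We work over $\CC$ and fix a reduced word $w=\sigma_{i_1}\cdots\sigma_{i_l}$. A sequence
$\bv=(v_0=1,v_1,\dots,v_l)$ in $W$ is called {\em distinguished} if each step $j$ is of one of three kinds:
\begin{itemize}
\item a {\em descent}: $v_j=v_{j-1}\sigma_{i_j}<v_{j-1}$;
\item an {\em ascent}: $v_j=v_{j-1}\sigma_{i_j}>v_{j-1}$;
\item a {\em pause}: $v_j=v_{j-1}<v_{j-1}\sigma_{i_j}$.
\end{itemize}
To a pause $j$ we attach the positive root $\gamma_j=v_j(\alpha_{i_j})$. We recall the proof of the next statement
\cite{deodhar}, \cite{MR}, since we need the exponents in it.

\begin{prop}\label{prop:deodhar}
The cell $\AA_w$ is a disjoint union of locally closed subvarieties $S_\bv\simeq(\CC^*)^a\times\CC^b$ labelled by
distinguished sequences. Here $b$ is the number of descents, and the coordinates $p_j$ on $(\CC^*)^a$ are labelled
by the pauses. If $v_l\notin W_\Lambda$, then $f_w^\Lambda$ vanishes on $S_\bv$. If $v_l\in W_\Lambda$, then
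\[
f_w^\Lambda|_{S_\bv}=\mathrm{const}\cdot\prod_j p_j^{\la\Lambda,\gamma_j^\vee\ra},\qquad \mathrm{const}\ne0 .
\]
\end{prop}

\pf We construct the $S_\bv$ by induction on $l$, so that on $S_\bv$
\be\label{eq:gauss}
g_w(z)\in U^-\,n\,\tau\,U^+,\qquad \tau=\prod_j\,(v_l^{-1}\gamma_j^\vee)(p_j),
\ee
where $n$ is a fixed product of elements $\dot\sigma_i$ representing $v_l$. The statements on $f_w^\Lambda$ follow
from \eqref{eq:gauss}, since $U^-$ lowers weights.

Let us append a letter $i$, with coordinate $z'$. Put $v=v_l$ and $g=g_w(z)$, and write $g=u^-n\tau x_i(c)u^+$ with
$u^-\in U^-$, $u^+\in U_i^+$. Then
\[
gB_i(z')\in U^-\,n\tau B_i(z'+c)\,U^+ .
\]
If $v\sigma_i<v$, then $n\tau$ conjugates $x_i(\CC)$ into $U^-$. So $gB_i(z')\in U^-n\dot\sigma_i\,\sigma_i(\tau)U^+$ for
all $z'$. We assign $S_\bv\times\CC$ to the descent.

If $v\sigma_i>v$, then $v\sigma_i\omega_i$ is lower than $v\omega_i$, and therefore
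$c=\Delta_i(n^{-1}g\dot\sigma_i)/\Delta_i(n^{-1}g)$. This is a regular function on $S_\bv$, so $p=z'+c$ can replace
$z'$ as a coordinate. For $p=0$ we again get $U^-n\dot\sigma_i\,\sigma_i(\tau)U^+$, and we assign this locus to
the ascent. For $p\ne0$ we use the last identity of \eqref{eq:sl2}. As $n\tau$ now conjugates $y_i(\CC)$ into $U^-$,
we get $U^-n\,\tau\alpha_i^\vee(p)\,U^+$. We assign this locus to the pause. In each case \eqref{eq:gauss} holds for
the longer word. \qed

\paragraph{B. Eigenvalues at the origin.}
The polynomial $f_w^\Lambda$ vanishes at $0$ if and only if $w\notin W_\Lambda$. In this case it is weighted homogeneous
of positive degree, so its monodromy at $0$ has finite order.

\begin{prop}\label{prop:origin}
Let $w\notin W_\Lambda$. A root of unity $\zeta$ of order $n$ is a monodromy eigenvalue of $f_w^\Lambda$ at the origin if and
only if there is a distinguished sequence with $v_l\in W_\Lambda$ such that $n$ divides $\la\Lambda,\gamma_j^\vee\ra$ for all
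its pauses $j$.
\end{prop}

\pf Put $f=f_w^\Lambda$ and $Y=\{f\ne0\}$. Let $\Lc$ be the pullback by $f$ of the rank one local system on $\CC^*$ with
monodromy $\zeta$. By homogeneity, $f:Y\to\CC^*$ is a fiber bundle equivalent to the Milnor fibration at $0$. The set
of eigenvalues is stable under complex conjugation. So, by the Wang sequence and Poincar\'e duality, $\zeta$ is an
eigenvalue if and only if $H_c^\bullet(Y,\Lc)\ne0$.

For a locally closed $S\subset Y$, the space $H^\bullet_c(S,\Lc)$ is an eigenspace in the compactly supported cohomology
of the cover $y^n=f$ of $S$. So it has a weight filtration, and the polynomial
\[
E(S)=\sum_{m,r}(-1)^m\dim\on{gr}^W_rH^m_c(S,\Lc)\,u^r
\]
is additive in $S$. By Proposition \ref{prop:deodhar}, $Y$ is the union of the $S_\bv$ with $v_l\in W_\Lambda$. If $n$
fails to divide one of the exponents, then $H_c^\bullet(S_\bv,\Lc)=0$ by the K\"unneth formula. If $n$ divides all of
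them, then the cover is trivial over $S_\bv$, and $E(S_\bv)=(u^2-1)^au^{2b}$.

If all the strata are of the first kind, then $H^\bullet_c(Y,\Lc)=0$. Otherwise $E(Y)$ is a nonempty sum of monic
polynomials. So $E(Y)\ne0$ and $H^\bullet_c(Y,\Lc)\ne0$. \qed

\begin{cor}\label{cor:reflection}
Let $\beta$ be a positive root with $n=\la\Lambda,\beta^\vee\ra\ne0$. Then every $n$th root of unity is a monodromy
eigenvalue of $f^\Lambda_{\sigma_\beta}$ at the origin.
\end{cor}

\pf Like any reflection in a Coxeter group, $\sigma_\beta$ has a palindromic reduced word:
\be\label{eq:palindrome}
\sigma_\beta=\sigma_{i_1}\cdots\sigma_{i_r}\,\sigma_{i_{r+1}}\,\sigma_{i_r}\cdots\sigma_{i_1},\qquad \beta=\beta_{r+1}.
\ee
Take $r$ ascents, one pause and $r$ descents. This sequence is distinguished, it ends at $1$, and the root of its only
pause is $\beta$. \qed

\paragraph{C. Main results for Schubert divisors.}
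Let $R(w,\Lambda)$ be the set of positive roots $\beta$ such that $\la\Lambda,\beta^\vee\ra\ne0$ and the coset
$\sigma_\beta W_\Lambda$ contains an element $\le w$.

\begin{thm}\label{thm:eigen}
A number $\zeta$ is a monodromy eigenvalue of $f^\Lambda_w$ at some point of its zero set if and only if
$\zeta^{\la\Lambda,\beta^\vee\ra}=1$ for some $\beta\in R(w,\Lambda)$. Each such $\zeta$ occurs arbitrarily close to the origin.
\end{thm}

\pf ``If'': Let $x\in\sigma_\beta W_\Lambda$ and $x\le w$. By Corollary \ref{cor:reflection} and Lemma \ref{lem:coset},
$\zeta$ is an eigenvalue of $f_x^\Lambda$ at the origin. By Proposition \ref{prop:chart} it is an eigenvalue of
$f_w^\Lambda$ at all points of type $x$, and these come arbitrarily close to $0$.

``Only if'': By Proposition \ref{prop:chart}, $\zeta$ is an eigenvalue of $f_x^\Lambda$ at the origin for some $x\le w$ with
$x\notin W_\Lambda$. Take a sequence $\bv$ for $x$ as in Proposition \ref{prop:origin}, with last term $v\in W_\Lambda$ and
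pauses $j_1<\dots<j_a$. Then $x=\sigma_{\gamma_{j_1}}\cdots\sigma_{\gamma_{j_a}}v$. As $x\notin W_\Lambda$, some pause $j$ has
$\la\Lambda,\gamma_j^\vee\ra\neq0$. The element $\sigma_{\gamma_j}v$ is the product of the subword obtained by deleting the
other pauses. So it is $\le x$, and $\gamma_j\in R(w,\Lambda)$. \qed

\begin{thm}\label{thm:main}
Let $f=f_w^\Lambda$, and let $K,\phi,\chi$ be arbitrary. If $s_0$ is a pole of \eqref{eq:igusa}, then there is a positive
root $\beta$ with $\sigma_\beta\le w$ and $n=\la\Lambda,\beta^\vee\ra\ne0$ such that
\[
\on{Re}s_0=-\frac{\hgt(\beta^\vee)}{n},\qquad \chi^n=1 .
\]
All $n$th roots of unity are monodromy eigenvalues of $f$ at points arbitrarily close to the origin. In particular, the
monodromy and holomorphy conjectures hold for $f$.
\end{thm}

\pf In Theorem \ref{thm:poles} take $s_i=a_is$ and $\chi_i=\chi^{a_i}$. Then
$\ell_\beta=\hgt(\beta^\vee)+\la\Lambda,\beta^\vee\ra s$ and $\chi_\beta=\chi^{\la\Lambda,\beta^\vee\ra}$. The factors of $D_w$ with
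$\la\Lambda,\beta^\vee\ra=0$ become nonzero constants. So $s_0$ is a zero of one of the other factors. Its root $\beta$
lies in $R(w,\Lambda)$, and we apply Theorem \ref{thm:eigen}. \qed

\vskip .2cm

Denef and Loeser \cite[\S2]{DL} show that each pole of the local topological zeta function of a polynomial over $\QQ$ is
a pole of its local $p$-adic zeta function for suitable fields $K$. So we obtain:

\begin{cor}\label{cor:top}
If $s_0$ is a pole of the local topological zeta function of $f_w^\Lambda$ at the origin, then $\exp(2\pi is_0)$ is a
monodromy eigenvalue at points arbitrarily close to the origin. \qed
\end{cor}


\section{The Bernstein--Sato ideal}\label{sec:BS}

Write $F_w^\bs=\prod_i f_{w,i}^{s_i}$. The {\em Bernstein--Sato ideal} of $(f_{w,i})$ consists of the $b\in\CC[\bs]$ for
which there is a differential operator $P(\bs)$ with
\be\label{eq:BS}
b(\bs)F_w^\bs=P(\bs)\Bigl(F_w^{\bs}\prod_i f_{w,i}\Bigr).
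\ee
Let $Y_w\subset\AA_w$ be the complement of all the divisors $f_{w,i}=0$. For $\bs\in\CC^I$ we consider the algebraic
twisted de Rham complex $\Omega^\bullet(Y_w)F_w^\bs$.

\begin{lem}\label{lem:plane}
Let $h=\xi\eta-1$ and $m\in\CC-\ZZ$. The form $h^m\,d\xi\wedge d\eta$ is not exact on $\{h\ne0\}\subset\AA^2$.
\end{lem}

\pf Grade $\CC[\xi,\eta,h^{-1}]h^m$ by $\deg\xi=1$, $\deg\eta=-1$. The part of degree $0$ has the basis $h^{m+n}$,
$n\in\ZZ$. Define a functional $\Phi$ by $\Phi(h^{m+n})=(-1)^n/(m+n+1)$, and by $0$ in the other degrees. The partial
derivatives lying in degree $0$ are spanned by
\[
\partial_\xi(\xi h^e)=\partial_\eta(\eta h^e)=(e+1)h^e+eh^{e-1},\qquad e\in m+\ZZ .
\]
They are killed by $\Phi$, while $\Phi(h^m)\ne0$. \qed

\begin{prop}\label{prop:class}
Let $w=\sigma_\beta$, with the word \eqref{eq:palindrome}. Suppose that $\ell_\beta(\bs)=0$ and
$\ell_{\beta_j}(\bs)\notin\ZZ$ for $j=1,\dots,r$. Then $F^\bs_w\,dz$ is not exact on $Y_w$.
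\end{prop}

\pf We use induction on $r$. For $r=0$ the form is $dz/z$. For $r>0$ put $i=i_1$ and $w=\sigma_iw'\sigma_i$, so that
$g_w=B_i(z_1)\,g'B_i(z_l)$ with $g'=g_{w'}(z')$. For $z'\in Y_{w'}$, formula \eqref{eq:gauss} gives
\[
g'=u^-y_i(c_0)\,\tau\,x_i(c_1)u^+,\qquad u^\pm\in U_i^\pm,\quad \tau=\prod_j\alpha_j^\vee(f_{w',j}).
\]
Here $c_0=\Delta_i(\dot\sigma_i^{-1}g')/\Delta_i(g')$ and $c_1=\Delta_i(g'\dot\sigma_i)/\Delta_i(g')$ are regular on $Y_{w'}$.
By \eqref{eq:sl2}, $g_w$ has the same minors as $B_i(z_1-c_0)\,\tau\,B_i(z_l+c_1)$. Put
$\xi=\alpha_i(\tau)(z_1-c_0)$ and $\eta=z_l+c_1$. Multiplying the $2\times2$ matrices, we find
\[
f_{w,j}=f_{w',j}\ \ (j\ne i),\qquad f_{w,i}=f_{w',i}\,\alpha_i(\tau)^{-1}(\xi\eta-1).
\]
Thus an open subset of $Y_w$ is identified with $Y_{w'}\times\{h\ne0\}$. On it
\[
F_w^\bs\,dz=\pm F_{w'}^{\bs'}dz'\wedge h^{s_i}\,d\xi\wedge d\eta,\qquad
s'_j=s_j-(s_i+1)\la\alpha_i,\alpha_j^\vee\ra .
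\]
We have $\ell_\gamma(\bs')=\ell_{\sigma_i\gamma}(\bs)$ for every root $\gamma$. So $w'$ and $\bs'$ satisfy the assumptions of the
proposition, and the first factor is not exact. Since $s_i+1=\ell_{\beta_1}(\bs)\notin\ZZ$, the second factor is not exact by
Lemma \ref{lem:plane}. By the K\"unneth formula, our form is not exact even on the open subset. \qed

\begin{thm}\label{thm:strong}
\begin{enumerate}
\item[(a)] The Bernstein--Sato ideal of $(f_{w,i})$ vanishes on each hyperplane $\ell_\beta=0$ with $\sigma_\beta\le w$.
So its zero set contains the real part of the polar set of every $Z_w(\phi)$.
\item[(b)] For $\Lambda$ outside finitely many hyperplanes (depending on $w$), the strong monodromy conjecture holds
for $f_w^\Lambda$.
\end{enumerate}
\end{thm}

\pf (a) An element $b$ of the ideal lies in the local ideal at each point. By Proposition \ref{prop:chart} we may
therefore assume that $w=\sigma_\beta$ and that \eqref{eq:BS} holds with coefficients analytic near the origin. Passing to a
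homogeneous component, we may take $P$ with polynomial coefficients and of degree $-\sum d_i$. Write
$P=P_0+\sum\partial_{z_j}P_j$, where $P_0$ has order zero. There are no nonzero polynomials of negative degree, so $P_0=0$.
Hence $b(\bs)F_w^\bs dz$ is exact for every $\bs$, and $b$ vanishes at all the points allowed in Proposition
\ref{prop:class}. They are dense in the hyperplane, since $\beta_j^\vee$ is not proportional to $\beta^\vee$ for $j\le r$.
The second statement follows from Theorem \ref{thm:poles}.

(b) Let $s_0=-\hgt(\beta^\vee)/\la\Lambda,\beta^\vee\ra$ be as in Theorem \ref{thm:main}. The same argument, with
$s_i=a_is_0$, shows that $s_0$ is a root of the Bernstein--Sato polynomial, provided that
\[
\hgt(\beta^\vee)\,\la\Lambda,\beta_j^\vee\ra/\la\Lambda,\beta^\vee\ra\notin\ZZ,\qquad j=1,\dots,r.
\]
The support of $\beta_j$ is contained in that of $\beta$, so this ratio is bounded on dominant weights. It is not constant.
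So the condition excludes finitely many hyperplanes, and there are finitely many $\beta$ to consider. \qed


\section{Theta divisors}

\paragraph{A. Bundles on the line.}
Let $\on{Bun}$ be the smooth algebraic stack of bundles of rank $k\ge2$ and degree $0$ on $\PP^1$. Over any field such a
bundle is $E=\bigoplus\Oc(\mu_i)$, with $\mu_1\ge\dots\ge\mu_k$ and $\sum\mu_i=0$. We call $\mu$ its {\em splitting type}.
The determinant of the cohomology of $E(-1)$ has a canonical section $\theta$, which vanishes exactly at the nontrivial
bundles. Put
\[
n(\mu)=\min(\mu_1,-\mu_k),\qquad \mu^{(n)}=(n,0,\dots,0,-n).
\]

We now take the affine algebra $\widehat{\mathfrak{sl}}_k$, with $I=\{0,\dots,k-1\}$, and $\Lambda=\omega_0$. Then $W_\Lambda$ is
the symmetric group $S_k$. The element $g_w(z)$ gives a matrix in $SL_k(K[t,t^{-1}])$. Using it to glue trivial bundles on
$\on{Spec}K[t]$ and $\on{Spec}K[t^{-1}]$, we get a family of bundles $E_z$, $z\in\AA_w$. At a point of type $x$ the bundle
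is isomorphic to the one glued by the monomial matrix $g_x(0)$. Every splitting type occurs as $E_0$ for some $w$.

\begin{lem}\label{lem:bun}
The morphism $\AA_w\to\on{Bun}$ is smooth at the origin, and the pullback of $\theta$ is $f_{w,0}$ up to a unit.
\end{lem}

\pf The space $H^1(\on{End}E_0)$ is the quotient of $\mathfrak{sl}_k[t,t^{-1}]$ by the sum of $\mathfrak{sl}_k[t^{-1}]$ and
the conjugate of $\mathfrak{sl}_k[t]$ by $g_w(0)$. So it is spanned by the root spaces of the $\beta>0$ with
$w^{-1}\beta<0$. These are the $\beta_j$, so the Kodaira--Spencer map is surjective. The second statement is the
standard identification of the highest matrix coefficient of the basic representation (the $\tau$-function) with the
determinant of cohomology, see \cite{PS}, \cite{BL}. \qed

\vskip .2cm

The positive roots with $\la\omega_0,\beta^\vee\ra=n\ne0$ are $\beta=n\delta+\alpha$, where $\delta=\sum\alpha_i$ and $\alpha$ is a root of
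$\mathfrak{sl}_k$. For them
\be\label{eq:height}
\hgt(\beta^\vee)=nk-j,\qquad 0<|j|<k .
\ee
The monomial matrix of $\sigma_\beta$ has the nonzero entries $\pm t^n,\pm t^{-n},\pm1,\dots,\pm1$. So the whole coset
$\sigma_\beta S_k$ has splitting type $\mu^{(n)}$.

\paragraph{B. Covers of the line.}
Let $C$ be a smooth projective geometrically connected curve of genus $g\ge1$ over a field $K\supset\QQ$. We assume that
$C$ has a $K$-point, so that there is a Poincar\'e bundle. Let $\pi:C\to\PP^1$ have degree $k$. For $L\in\Pic^{g-1}(C)$ the
bundle $E_L=(\pi_*L)(1)$ has degree $0$. Let $\mu(L)$ be its splitting type. Since $L$ and $E_L(-1)$ have the same
cohomology, $\Theta$ is the pullback of the divisor of $\theta$ under the morphism $L\mapsto E_L$.

\begin{Defi}\label{def:versal}
The cover $\pi$ is {\em versal at} $L$ if the Kodaira--Spencer map $H^1(C,\Oc_C)\to H^1(\PP^1,\on{End}E_L)$ is surjective.
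\end{Defi}

\begin{thm}\label{thm:theta}
Let $\pi$ be versal at $L\in\Theta(K)$, and put $N=n(\mu(L))$. Let $f$ be a local equation of $\Theta$ at $L$.
\begin{enumerate}
\item[(a)] For any embedding $K\subset\CC$, the monodromy eigenvalues of $f$ which occur at points of $\Theta$ arbitrarily
close to $L$ are exactly the roots of unity of order at most $N$.
\item[(b)] Let $K$ be $p$-adic. Form the integral \eqref{eq:igusa} on $\Pic^{g-1}(C)(K)$ with an invariant measure and with $\phi$
supported close enough to $L$. For each pole $s_0$ there are integers $1\le n\le N$ and $0<|j|<k$ such that
\[
\on{Re}s_0=-k+\frac jn,\qquad\chi^n=1 .
\]
\item[(c)] The monodromy and holomorphy conjectures hold for $\Theta$ at $L$. So does the monodromy conjecture for the
local topological zeta function.
\end{enumerate}
\end{thm}

\pf Choose $w$ with $E_0\simeq E_L$. Both $\Pic^{g-1}(C)$ near $L$ and $\AA_w$ near $0$ are smooth over $\on{Bun}$. Their
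fiber product over $\on{Bun}$ has a $K$-point above $(L,0)$. By Lemma \ref{lem:bun} it gives a smooth equivalence between
$f$ at $L$ and $f_{w,0}$ at the origin.

Let $\beta=n\delta+\alpha$ lie in $R(w,\omega_0)$. By Proposition \ref{prop:chart}(a), bundles of splitting type $\mu^{(n)}$
specialize to $E_0$. Semicontinuity of $h^0$ for the twists of $E_z$ and of its dual gives $n\le N$. With
\eqref{eq:height} and Theorem \ref{thm:main} this proves (b). With Theorem \ref{thm:eigen} it shows that the eigenvalues
have order at most $N$.

Conversely, let $1\le n\le N$. The partial sums $\mu_1+\dots+\mu_m$ of $\mu(L)$ are concave in $m$, so they are at least
$N$ for $0<m<k$. Thus $\mu(L)$ dominates $\mu^{(n)}$. A versal deformation of a bundle on $\PP^1$ contains all the splitting
types which it dominates. So there are points $L'$ of splitting type $\mu^{(n)}$ arbitrarily close to $L$, and $\pi$ is
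versal at them. At such a point $f$ is smoothly equivalent to $f_{\sigma_\beta,0}$ at the origin, for $\beta=n\delta+\alpha$.
By Corollary \ref{cor:reflection}, all $n$th roots of unity are eigenvalues at $L'$. This proves (a). Part (c) follows
from (a), (b) and Corollary \ref{cor:top}. \qed

\paragraph{C. General covers.}
Put $u(\mu)=h^1(\on{End}E)=\sum_{i<j}\max(0,\mu_i-\mu_j-1)$. We use the theorem of H.~Larson \cite{larson}: for a general cover
of genus $g$ and degree $k$, the locus of line bundles with a given splitting type $\mu$ is empty if $u(\mu)>g$, and is
otherwise nonempty and smooth of dimension $g-u(\mu)$. Its tangent space at $L$ is the kernel of the map in Definition
\ref{def:versal}. So a general cover is versal at every $L$.

\begin{cor}\label{cor:general}
For a general cover $C\to\PP^1$ of genus $g\ge1$ and degree $k\ge2$, the conclusions of Theorem \ref{thm:theta} hold at
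every point of $\Theta$. The monodromy eigenvalues along $\Theta$ are exactly the roots of unity of order at most
$1+\lfloor(g-1)/(2k-2)\rfloor$.
\end{cor}

\pf We have seen that there is an $L$ with $n(\mu(L))\ge n$ if and only if the splitting type $\mu^{(n)}$ occurs. This happens
exactly when
\[
u(\mu^{(n)})=(2n-1)+2(k-2)(n-1)=2(k-1)(n-1)+1
\]
is at most $g$. \qed

\begin{ex}
For $k\ge(g+2)/2$ the only eigenvalue is $1$, as for the generic determinant. For $k=2$ we get the orders up to
$(g+1)/2$, which is Clifford's bound for the multiplicity of $\Theta$. The first case between the two is a general
trigonal curve of genus $5$. There the eigenvalue $-1$ occurs at finitely many points, those of splitting type $(2,0,-2)$.
\end{ex}


\end{document}
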